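\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\DB}{\underline{\Omega}^0}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\chara}{char}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
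\newtheorem{setup}[theorem]{Set up}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{eg}[theorem]{Example}

\begin{document}

\title[Serre's condition, singularities and $h$-vectors]{Serre's condition, singularities and $h$-vectors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a standard graded algebra satisfying Serre's condition $(S_r)$. Dao, Ma and Varbaro proved that if $\Proj R$ is Du Bois in characteristic $0$, or if $R$ is $F$-pure, then $h_0,\dots,h_r\geq 0$, the multiplicity of $R$ is at least $h_0+\dots+h_{r-1}$, and $R$ is Cohen-Macaulay in the extremal cases. We give a short proof that works directly with a general system of parameters and needs no regularity bounds for $\Ext$ modules. Its main step is a degree count in a Koszul complex in positive characteristic, and Kodaira vanishing on linear sections in characteristic $0$. The method also shows that in characteristic $0$ it suffices to be Du Bois in codimension $r-2$, which answers a question of the same authors.
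\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a standard graded algebra of dimension $d$ over a field $\kk$, with Hilbert series
\[
H_R(t)=\frac{h_0+h_1t+\dots+h_st^s}{(1-t)^d}.
\]
Do the integers $h_i$ count anything? They do when $R$ is Cohen-Macaulay and $\kk$ is infinite: general linear forms $x_1,\dots,x_d$ are then a regular sequence, and $h_i$ is the dimension of $R/(x_1,\dots,x_d)$ in degree $i$. Serre's condition $(S_r)$ is a truncation of the Cohen-Macaulay property, so one may hope that it gives the same description for $i\leq r$. Murai and Terai confirmed this for Stanley-Reisner rings and obtained the following inequalities.

\begin{theorem*}[\cite{MT}]
For a Stanley-Reisner ring satisfying $(S_r)$, the numbers $h_0,\dots,h_r$ and $h_r+\dots+h_s$ are nonnegative.
\end{theorem*}

For arbitrary $R$ this fails \cite[Remark 2.13]{DMV}. Dao, Ma and Varbaro showed that it holds when the singularities are mild, and our purpose is to give a simpler proof of their result.

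\begin{theorem}[{\cite[Theorem 1.2]{DMV}}]\label{main}
Let $R$ be a standard graded $\kk$-algebra satisfying $(S_r)$. Suppose that one of the following holds:
\begin{enumerate}
\item $\chara\kk=0$ and $\Proj R$ is Du Bois;
\item $\chara\kk=p>0$ and $R$ is $F$-pure.
\end{enumerate}
Then $h_0,\dots,h_r\geq 0$, and the multiplicity of $R$ is at least $h_0+\dots+h_{r-1}$; that is, $h_r+\dots+h_s\geq 0$. If moreover $\reg R<r$, or $h_i=0$ for some $i\leq r$, then $R$ is Cohen-Macaulay.
\end{theorem}

Both \cite{MT} and \cite{DMV} proceed by bounding the regularity of all the modules $\Ext^i_S(R,\omega_S)$, where $S$ is a polynomial ring mapping onto $R$. In characteristic $0$, the bound in \cite{DMV} is obtained from local duality, a spectral sequence and four substantial results \cite[Theorems 3.2--3.5]{DMV}. These are the injectivity theorem of Kov\'acs-Schwede, Ambro's vanishing theorem, a theorem of Ma-Schwede-Shimomoto, and a theorem of Ma-Zhang on graded local cohomology.

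We use none of these, and the $\Ext$ modules do not appear. What has to be shown is that $R/(x_1,\dots,x_j)$ has no $x_{j+1}$-torsion in degrees below $r$. In characteristic $p$, we view $R$ as an $r$-th syzygy over $\kk[x_1,\dots,x_d]$. The torsion of $R/(x_1^q,\dots,x_j^q)$ is then $r$-th Koszul homology of a fixed module, so it begins in degree at least $rq$ minus a constant. Purity of Frobenius lets us divide this bound by $q$. In characteristic $0$, a single vanishing on the general linear sections of $\Proj R$ gives the claim by induction. That vanishing follows in a few lines from Bertini's theorem, Serre's vanishing theorem and the degeneration of the Hodge-de Rham spectral sequence. We do not recover the regularity bounds of \cite{DMV}, which have other applications there.

Several ingredients come from earlier work. The reduction to torsion in low degrees is that of \cite[Lemma 2.1]{MT} and \cite[Proposition 2.7]{DMV}, and for $r=2$ an induction like ours occurs in \cite[Theorem 5.9]{DMV}. Kodaira vanishing for Du Bois schemes is known, and we reprove it by Koll\'ar's method \cite[Chapters 9 and 12]{Kol}. A more general version is \cite[Proposition 6.3]{DMV}, which is not used there for Theorem \ref{main}. The description of $(S_r)$ by syzygies is classical \cite{AB,EvG}. Our Frobenius argument is modelled on colon capturing \cite{HH}, and the link between closures of parameter ideals and Kodaira vanishing goes back to \cite{HS}.

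With a little more work, the same method answers \cite[Question 6.1]{DMV}. That question was settled there for $r=2$, and we know of no earlier answer for larger $r$.

\begin{theorem}\label{further}
Let $R$ be a standard graded algebra over a field of characteristic $0$, satisfying $(S_r)$. If $\Proj R$ is Du Bois in codimension $r-2$, then all the conclusions of Theorem \ref{main} hold.
\end{theorem}

Section \ref{prelim} reduces Theorem \ref{main} to a degree bound and collects two elementary lemmas. The bound is proved in Section \ref{zero} for characteristic $0$ and in Section \ref{pos} for characteristic $p$. Section \ref{apps} completes the proof. Section \ref{last}, on which nothing else depends, proves Theorem \ref{further}.

\section{Preliminaries}\label{prelim}

\begin{setup}\label{setup}
The following notation is in force in Sections \ref{prelim}--\ref{pos}.
\begin{enumerate}[(i)]
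\item $\kk$ is an infinite field and $r\geq 2$ is an integer.
\item $R$ is a standard graded $\kk$-algebra of dimension $d\geq 1$, with irrelevant ideal $\mm$ and multiplicity $e(R)=h_0+\dots+h_s$. We put $h_i=0$ for $i>s$ and $X=\Proj R$.
\item $R$ satisfies $(S_r)$, that is, $\depth R_P\geq\min\{r,\height P\}$ for every prime $P$. In particular $R$ is equidimensional \cite[Remark 2.4.1]{Ha}.
\item $x_1,\dots,x_d$ are general linear forms, chosen one after another, and
\[
B_j=R/(x_1,\dots,x_j),\qquad X_j=\Proj B_j.
\]
Thus $x_{j+1}$ lies in no associated prime of $B_j$ other than $\mm$. Hence $\dim B_j=d-j$, and the module $Z_j=(0:_{B_j}x_{j+1})$ has finite length.
\item $A=\kk[x_1,\dots,x_d]\subseteq R$. This is a polynomial ring, over which $R$ is a finitely generated module of rank $e(R)$.
\end{enumerate}
\end{setup}

\begin{definition}
For $0\leq i\leq r$, we say that \emph{$(V_i)$ holds} if
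\[
H^i_\mm(B_j)_{<r-i}=0\qquad\text{for all } 0\leq j<d-i.
\]
\end{definition}

The first of these conditions is all that Theorem \ref{main} requires.

\begin{proposition}\label{numerical}
If $(V_0)$ holds, then:
\begin{enumerate}
\item $h_i=\dim_\kk [B_d]_i\geq 0$ for $i\leq r$;
\item $e(R)\geq h_0+\dots+h_{r-1}$;
\item $R$ is Cohen-Macaulay if $\reg R<r$ or if $h_i=0$ for some $i\leq r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $p_j(t)=(1-t)^{d-j}H_{B_j}(t)$. For $j<d$, the exact sequence
\begin{equation}\label{basic}
0\to Z_j(-1)\to B_j(-1)\xrightarrow{x_{j+1}}B_j\to B_{j+1}\to 0
\end{equation}
gives $p_{j+1}(t)=p_j(t)+t(1-t)^{d-j-1}H_{Z_j}(t)$. Since $Z_j\subseteq H^0_\mm(B_j)$, the polynomial $H_{Z_j}(t)$ is divisible by $t^r$. So all the $p_j$ agree modulo $t^{r+1}$, and $p_{d-1}(1)=p_0(1)=e(R)$. Comparing $p_0$ with $p_d$ proves (1).

The one-dimensional ring $B=B_{d-1}$ has Hilbert series $p_{d-1}(t)/(1-t)$. Its dimension is therefore $h_0+\dots+h_{r-1}$ in degree $r-1$, and $e(R)$ in all large degrees. Every power of $x_d$ is injective in degree $r-1$, because its kernel lies in $H^0_\mm(B)$. This proves (2).

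Under either hypothesis of (3) we have $[B_d]_{\geq r}=0$. If $h_i=0$, this follows from (1). If $\reg R<r$, it holds because the $A$-module $R$ is generated in degrees at most $\reg R$ \cite{EG}. So $R$ is generated over $A$ by $\dim_\kk B_d=h_0+\dots+h_{r-1}$ elements. By (2) this number is at most the rank of $R$. Hence $R$ is free over $A$, and so it is Cohen-Macaulay.
\end{proof}

The next lemma will be used in characteristic $0$.

\begin{lemma}\label{descend}
For $0\leq i<r$, condition $(V_{i+1})$ implies $(V_i)$.
\end{lemma}

\begin{proof}
Let $j<d-i$ and $n<r-i$. We show that $H^i_\mm(B_j)_n=0$ by induction on $j$. For $j=0$ this holds because $i<\min\{r,d\}\leq\depth R$. For $j>0$, since $Z_{j-1}$ has finite length, \eqref{basic} gives an exact sequence
\[
H^i_\mm(B_{j-1})_n\to H^i_\mm(B_j)_n\to H^{i+1}_\mm(B_{j-1})_{n-1}.
\]
The left term vanishes by induction, and the right one by $(V_{i+1})$.
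\end{proof}

In characteristic $p$ we use Serre's condition in the following form. It is the graded case of a standard fact \cite[Theorem 3.8]{EvG}, and we include the proof.

\begin{lemma}\label{syzygy}
There is an exact sequence of finitely generated graded $A$-modules
\[
0\to R\to F_1\to\dots\to F_r\to N\to 0
\]
in which $F_1,\dots,F_r$ are free.
\end{lemma}

\begin{proof}
Call a finitely generated graded $A$-module $M$ \emph{$\ell$-good} if $\depth M_\pp\geq\min\{\ell,\height\pp\}$ for all $\pp\in\Spec A$, where the zero module has infinite depth. As $R$ is equidimensional, each prime of $R$ has the same height as its contraction to $A$. So $R$ is $r$-good. It now suffices to embed any $\ell$-good module $M$, with $\ell\geq 1$, in a graded free module with $(\ell-1)$-good cokernel.

Homogeneous generators of $M^*=\Hom_A(M,A)$ define a map $M\to F$ to a graded free module, with $F^*\to M^*$ onto. This map is injective because $M$ is torsion-free. If $\height\pp\leq\ell$, then $M_\pp$ is free by the Auslander-Buchsbaum formula, so $M_\pp\to F_\pp$ splits and $(F/M)_\pp$ is free. If $\height\pp>\ell$, the depth lemma gives $\depth (F/M)_\pp\geq\ell-1$.
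\end{proof}

\section{Degree bounds in characteristic 0}\label{zero}

In this section $\kk=\C$. Recall that a reduced scheme $Y$ of finite type over $\C$ carries a complex $\DB_Y$ and a natural map $\cO_Y\to\DB_Y$. It is called \emph{Du Bois} when this map is a quasi-isomorphism; see \cite[Section 2]{Kov} or \cite{Sch}.

\begin{proposition}\label{charzero}
If $X$ is Du Bois, then $(V_r)$ holds, and hence so does $(V_0)$.
\end{proposition}

We need three standard facts. The last one is a form of the degeneration of the Hodge-de Rham spectral sequence.

\begin{theorem}[Bertini; {\cite[Section 3.4]{FOV}}, {\cite[Lemma 2.3]{KS}}]\label{bertini}
Let $D$ be a general member of a very ample linear system on a complex projective scheme $Y$. If $Y$ satisfies $(S_r)$, so does $D$. If $Y$ is Du Bois, so is $D$.
\end{theorem}

\begin{theorem}[Serre; {\cite[XII, Corollaire 1.4]{SGA2}}]\label{serre}
Let $L$ be an ample line bundle on a projective scheme $Y$ of depth at least $\ell$ at every closed point. Then $H^i(Y,L^{-q})=0$ for $i<\ell$ and $q\gg0$.
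\end{theorem}

\begin{theorem}[Deligne, Du Bois; {\cite[Theorem 4.1 and proof of Corollary 4.2]{Kov}}]\label{hodge}
Let $D\subseteq Y$ be complex projective Du Bois schemes, and let $\iota\colon U=Y\setminus D\to Y$ be the inclusion. Then the map $\iota_!\C_U\to\cI_D$ of sheaves in the Euclidean topology induces surjections $H^i_c(U,\C)\to H^i(Y,\cI_D)$ for all $i$.
\end{theorem}

\begin{lemma}\label{kodaira}
Let $L$ be a very ample line bundle on a complex projective Du Bois scheme $Y$ of depth at least $\ell$ at every closed point. Then $H^i(Y,L^{-1})=0$ for $i<\ell$.
\end{lemma}

\begin{proof}
Take a general $D\in|L|$, which is Du Bois by Theorem \ref{bertini}. Sections of $\iota_!\C_U$ vanish identically near $D$, so they lie in $\cO_Y(-qD)$ for every $q\geq1$. Using GAGA, the surjection of Theorem \ref{hodge} therefore factors as
\[
H^i_c(U,\C)\to H^i(Y,\cO_Y(-qD))\to H^i(Y,\cO_Y(-D)).
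\]
For $i<\ell$ and $q\gg0$ the middle group is zero by Theorem \ref{serre}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{charzero}]
Let $j<d-r$. The scheme $X_j$ is equidimensional of dimension $d-j-1\geq r$. By Theorem \ref{bertini} it is Du Bois and satisfies $(S_r)$, so it has depth at least $r$ at every closed point. Since $r\geq2$, Lemma \ref{kodaira} gives
\[
H^r_\mm(B_j)_{-n}\cong H^{r-1}(X_j,\cO_{X_j}(-n))=0\qquad\text{for all }n\geq1.
\]
This is $(V_r)$, and $(V_0)$ follows from Lemma \ref{descend}.
\end{proof}

\section{Degree bounds in positive characteristic}\label{pos}

Now let $\chara\kk=p>0$, and let $q$ denote a power of $p$. If $R$ is $F$-pure, the Frobenius map stays injective after tensoring with $R/(x_1,\dots,x_j)$, and so do its iterates. In other words,
\begin{equation}\label{closed}
f^q\in(x_1^q,\dots,x_j^q)R\quad\Longrightarrow\quad f\in(x_1,\dots,x_j)R.
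\end{equation}

\begin{proposition}\label{charp}
If $R$ is $F$-pure, then $(V_0)$ holds.
\end{proposition}

\begin{proof}
Fix the sequence of Lemma \ref{syzygy} and an integer $c$ with $N_{<-c}=0$. Let $j<d$, choose $q>c$, and put $J=(x_1^q,\dots,x_j^q)A$. By dimension shifting,
\[
K:=\ker(R/JR\to F_1/JF_1)\cong\Tor_1^A(F_1/R,A/J)\cong\Tor_r^A(N,A/J).
\]
The Koszul complex on $x_1^q,\dots,x_j^q$ resolves $A/J$, so $K$ is a subquotient of a direct sum of copies of $N(-rq)$. Hence $K$ vanishes in degrees less than $rq-c$.

Let $f\in R$ be a form of degree less than $r$ that represents an element of $H^0_\mm(B_j)$. Then $x_{j+1}^af\in(x_1,\dots,x_j)R$ for some $a$, and so $x_{j+1}^{aq}f^q\in JR$. As $x_{j+1}$ is a nonzerodivisor on $F_1/JF_1$, the class of $f^q$ in $R/JR$ lies in $K$. Its degree is at most $(r-1)q<rq-c$, so this class is zero. By \eqref{closed}, $f$ is zero in $B_j$.
\end{proof}

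\section{Proof of the main theorem and an example}\label{apps}

\begin{proof}[Proof of Theorem \ref{main}]
The case $d=0$ is clear. So is the case $r\leq1$: we have $h_0=1\leq e(R)$ and $h_1=\dim_\kk R_1-d\geq0$, and either of $h_1=0$ and $\reg R<1$ makes $R$ a polynomial ring. Assume then that $d\geq1$ and $r\geq2$.

Extension of the base field does not affect the Hilbert series, the regularity, the Cohen-Macaulay property or $(S_r)$. In characteristic $0$ it does not affect the Du Bois property either, since the construction of $\DB_X$ from a log resolution \cite{Sch} commutes with it. Descending to a finitely generated subfield of $\kk$ and embedding that field in $\C$, we may assume $\kk=\C$ in case (1). In case (2), if $\kk$ is finite, we replace it by $\kk(u)$. The new ring is a localization of $R[u]$, so it is still $F$-pure.

We are now in Set up \ref{setup}. Condition $(V_0)$ holds by Proposition \ref{charzero} or Proposition \ref{charp}, and Proposition \ref{numerical} gives all the conclusions.
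\end{proof}

\begin{remark}
In positive characteristic, $F$-purity was used only through \eqref{closed}. Over an infinite field it is therefore enough that the ideals $(x_1,\dots,x_j)R$, for $j<d$, be Frobenius closed.
\end{remark}

\begin{eg}
The degree bound in $(V_0)$ cannot be raised. As in \cite[Example 5.14]{DMV}, let $R$ be the Segre product of $\C[u,v]$ with the coordinate ring of a smooth plane cubic. Then $R$ is normal of dimension $3$, so it satisfies $(S_2)$, and $X$ is smooth. From $\dim_\C R_n=3n(n+1)$ for $n\geq1$ one finds the $h$-vector $(1,3,3,-1)$. Since $h_3<0$, the proof of Proposition \ref{numerical}(1) shows that $H^0_\mm(B_j)_2\neq0$ for some $j<3$.
\end{eg}

\section{A further result}\label{last}

We now prove Theorem \ref{further} by establishing $(V_{r-1})$ in place of $(V_r)$. In \cite[Question 6.1]{DMV} the hypothesis is placed on $R$. It implies ours, because $\Spec R\setminus\{\mm\}$ is a $\mathbb{G}_m$-bundle over $X$.

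Let $Y$ be a reduced complex projective scheme, and let $C_Y$ be the cone of $\cO_Y\to\DB_Y$. Its support is the non-Du Bois locus of $Y$. For a closed subscheme $D$, let $\DB_{Y,D}$ be defined by the triangle $\DB_{Y,D}\to\DB_Y\to\DB_D\xrightarrow{+1}$. We use the general forms of two facts quoted in Section \ref{zero}.
\begin{enumerate}[(a)]
\item If $D$ is a general member of a very ample linear system, then restriction gives $\DB_Y\otimes^L\cO_D\cong\DB_D$ and $C_Y\otimes^L\cO_D\cong C_D$ \cite[Propositions 2.6 and 2.10]{Kov}. In particular $\DB_{Y,D}\cong\DB_Y\otimes\cO_Y(-D)$.
\item For any $D$, possibly empty, and all $i$, the composite
\[
H^i_c(Y\setminus D,\C)\to H^i(Y,\cI_D)\to\HH^i(Y,\DB_{Y,D})
\]
is surjective \cite[Theorem 4.1 and proof of Corollary 4.2]{Kov}.
\end{enumerate}
The device of cutting down to finite support, used below, is taken from \cite[Chapter 12]{Kol}. For related Lefschetz theorems, stated in terms of the depth of Du Bois complexes, see \cite[Theorem 11.2]{Bu}.

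\begin{proof}[Proof of Theorem \ref{further}]
As in Section \ref{apps}, we may assume Set up \ref{setup} with $\kk=\C$. The scheme $X$ is generically reduced and satisfies $(S_1)$, so it is reduced. The $X_j$ are then reduced and equidimensional, and they satisfy $(S_r)$. The proof of Lemma \ref{kodaira}, with (a) and (b) in place of Theorem \ref{hodge}, gives
\begin{equation}\label{dbvanish}
\HH^i(X_j,\DB_{X_j}(-n))=0\qquad\text{for } n\geq1 \text{ and } i<\min\{r,\dim X_j\}.
\end{equation}

We claim that $\cH^a(C_{X_j})=0$ for all $j$ and all $a<r-2$. A general hyperplane contains no associated point of these finitely many sheaves, so (a) gives $\cH^a(C_{X_j})\cong\cH^a(C_X)|_{X_j}$. It thus suffices to treat $C_X$. Suppose that $a<r-2$ is the least integer with $\cH^a(C_X)\neq0$, and let $j$ be the dimension of the support of this sheaf. The hypothesis on $X$ gives $\dim X_j\geq r-1$. The lowest cohomology sheaf of $C_{X_j}$ is $\cH^a(C_{X_j})$, which is nonzero and has finite support. So the middle term of the exact sequence
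\[
\HH^a(X_j,\DB_{X_j}(-q))\to\HH^a(X_j,C_{X_j}(-q))\to H^{a+1}(X_j,\cO_{X_j}(-q))
\]
is nonzero for every $q$. But $a+1<\min\{r,\dim X_j\}$, so for $q\gg0$ the outer terms vanish by \eqref{dbvanish} and Theorem \ref{serre}. This contradiction proves the claim.

Now let $j\leq d-r$ and $n\leq0$, and consider the commutative square
\[
\begin{array}{ccc}
H^{r-2}(X,\cO_X(n))&\xrightarrow{\ \alpha\ }&\HH^{r-2}(X,\DB_X(n))\\[3pt]
{\scriptstyle\rho}\big\downarrow&&\big\downarrow{\scriptstyle\beta}\\[3pt]
H^{r-2}(X_j,\cO_{X_j}(n))&\xrightarrow{\ \gamma\ }&\HH^{r-2}(X_j,\DB_{X_j}(n)).
\end{array}
\]
The claim gives $\HH^{r-3}(X_j,C_{X_j}(n))=0$, so $\gamma$ is injective. We check that $\beta\alpha$ is surjective. For $n<0$ its target is zero by \eqref{dbvanish}, as $\dim X_j\geq r-1$. For $n=0$, the map $\alpha$ is onto by (b) with $D=\emptyset$. The map $\beta$ is a composite of restrictions from $X_l$ to $X_{l+1}$ with $l<j$. By (a), the cokernel of each embeds in $\HH^{r-1}(X_l,\DB_{X_l}(-1))$, which is zero by \eqref{dbvanish} because $\dim X_l\geq r$. So $\beta$ is onto as well.

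It follows that $\rho$ is surjective. The natural map $H^{r-2}(X_j,\cO_{X_j}(n))\to H^{r-1}_\mm(B_j)_n$ is also surjective, and hence so is $H^{r-1}_\mm(R)_n\to H^{r-1}_\mm(B_j)_n$. Here $d\geq r$, so $\depth R\geq r$ and the source is zero. This proves $(V_{r-1})$. Lemma \ref{descend} and Proposition \ref{numerical} finish the proof.
\end{proof}

\end{document}
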